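# The Source-Channel Error Exponent for Arbitrary Sources and Channels with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error exponent of joint source-channel coding, above a critical rate, for an arbitrary source and fidelity criterion when the channel is an indecomposable finite-state channel or a channel with deletions and insertions. The main step is a sphere-packing bound for these channels that meets Gallager's random-coding exponent. The critical rate is shown to lie strictly below capacity for the deletion channel and for every noisy indecomposable channel of positive capacity. The reliability function of these channels is thereby determined on an interval of rates.

## I. Introduction

For a discrete memoryless source and channel, Csiszár [2], [3] showed that the best error exponent is the minimum over rates of the sum of the source and channel exponents, provided that the minimizing rate exceeds the critical rate. Tauste Campo *et al.* [1] attained this exponent by splitting the messages into classes with different codeword distributions. Their bound avoids the method of types, and they suggested using it for systems with memory and non-discrete alphabets.

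The obstacle to such a theory is the converse. A random-coding exponent for finite-state channels appears in Gallager's 1968 book [4, Sec. 5.9]. To our knowledge, it has been matched only for channels with special structure. These do not include a finite constellation sent over a Gaussian channel with intersymbol interference. We know of no matching converse for the deletion channel either.

In this paper, we prove a sphere-packing bound for all indecomposable finite-state channels and for channels with synchronization errors. We show that it agrees with the random-coding bound above a critical rate, and we deduce Csiszár's formula with no assumption on the source. For intersymbol interference, Markov fading and deletions, the critical rate is the usual one. For general indecomposable channels it can be higher, and an example shows that this is unavoidable.

Section II gives the model and Section III recalls earlier results. Section IV states the theorems and the example, and Section V concludes. The proofs are in the appendices.

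## II. System Model and Definitions

For each block length $n$, the source produces a message $V$ with an arbitrary law $P_n$ on an arbitrary measurable space. A measurable set of pairs $(v,\hat v)$ is declared *acceptable*. The choice $\hat v=v$ gives lossless coding, and $d(v,\hat v)\le\Delta$ gives coding with a distortion threshold. The number of source letters per channel use is absorbed in $P_n$.

A list of reproductions *misses* $v$ if none of its entries is acceptable for $v$. Let $\delta_n(R)$ be the infimum of the miss probability over lists with fewer than $e^{nR}$ entries. The source reliability function is
$$
e(R)\triangleq\liminf_{n\to\infty}-\frac1n\log\delta_n(R),\qquad R\ge0 .
$$
It is non-decreasing, and $e(0)=0$.

The channel has a finite input alphabet $\mathcal X$, with $|\mathcal X|\geq 2$, and is of one of two kinds.

*Indecomposable finite-state channels.* The state set $\mathcal S$ is finite and the output alphabet is arbitrary. On input $x$ in state $s$, the channel moves to $s'$ with probability $p(s'|x,s)$ and emits an output with law $w_{x,s,s'}$. Indecomposability means [4, Th. 4.6.3] that there are $\ell\ge1$, $c>0$ and $\sigma:\mathcal X^\ell\to\mathcal S$ such that
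$$
\Pr\{S_\ell=\sigma(u)\mid X^\ell=u,\ S_0=s\}\ge c\quad\text{for all }u,s. \tag{1}
$$
Two subclasses will be used.

- The channel is *mixing* if $\ell$ can be chosen so that the set of states reachable under each $u\in\mathcal X^\ell$ does not depend on $s$. Examples are finite intersymbol interference, fading driven by an irreducible aperiodic finite Markov chain, and their combinations.
- The channel is *noisy* if the laws $w_{x,s,s'}$ with $p(s'|x,s)>0$ have finite $\chi^2$-divergences from one another. This holds for additive Gaussian noise of fixed variance, and for finite output alphabets on which these laws are strictly positive.

*Synchronization channels.* Each input letter is independently replaced by a random string of length at most $L$ over a finite alphabet, and the receiver sees the concatenation. The deletion channel is an example. For these channels we set $|\mathcal S|=1$, $\ell=0$ and $c=1$.

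We write $W_n^s$ for $n$ uses of the channel started in state $s$. An encoder maps $V$ into $\mathcal X^n$, and a decoder maps the output to $\hat V$. An error occurs if $(V,\hat V)$ is not acceptable. Let $\epsilon_n$ be the infimum over codes of the error probability under the worst initial state, and let
$$
E_{\mathrm J}\triangleq\liminf_{n\to\infty}-\frac1n\log\epsilon_n .
$$

For a channel $W$ with densities $W(y|x)$, an input distribution $Q$ and $\rho\ge0$, put
$$
G_\rho(W,Q)\triangleq\int\Big(\sum_xQ(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}dy .
$$
Gallager's functions for the worst and the best initial state are
$$
a_n^-(\rho)\triangleq\max_Q\min_s\{-\log G_\rho(W_n^s,Q)\},\qquad
a_n^+(\rho)\triangleq\max_Q\max_s\{-\log G_\rho(W_n^s,Q)\}.
$$
We set $E_0(\rho)\triangleq\liminf_n a_n^-(\rho)/n$ and $E_0^+(\rho)\triangleq\limsup_n a_n^+(\rho)/n$, and define
$$
E_{\mathrm r}(R)\triangleq\max_{\rho\in[0,1]}\{E_0(\rho)-\rho R\},\qquad
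E_{\mathrm{sp}}(R)\triangleq\sup_{\rho\ge0}\{E_0^+(\rho)-\rho R\}.
$$
The critical rate $R_{\mathrm{cr}}$ is the infimum of the $R\ge 0$ such that these two functions agree on $[R,\infty)$.

The capacity is $C=\lim_n\frac1n\max_{s,Q}I(Q,W_n^s)$. See [12] for synchronization channels and [4, Ths. 4.6.4 and 5.9.2] for finite-state channels. The latter proofs do not need a finite output alphabet.

## III. Previous Work: Random-Coding and Sphere-Packing Exponents

For channel coding over finite-state channels, Gallager [4, Sec. 5.9] showed that $E_{\mathrm r}(R)$ is achievable and is positive for $R<C$. For memoryless channels, the sphere-packing bound [5], [6] shows that it is optimal above the critical rate. Converses with memory are known for particular Markov channels [10], notably those with additive Markov noise [8], [11]. They are also known for Gaussian channels that decompose into parallel memoryless ones [4, Chs. 7 and 8].

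For source-channel coding with discrete memoryless components, Csiszár [2], [3] proved
$$
\inf_R\{e(R)+E_{\mathrm r}(R)\}\le E_{\mathrm J}\le\inf_R\{e(R)+E_{\mathrm{sp}}(R)\}.
$$
Zhong *et al.* gave a dual form of these bounds [7]. They also treated Markov sources with additive Markov noise [8] and some memoryless continuous systems [9].

We use the following bound from [1, Th. 1]. Let a finite message set be split into $N$ classes, and let $\boldsymbol p_j$ be the vector of message probabilities in class $j$. For any channel $W$, any input distributions $Q_j$ and any $\rho_j\in[0,1]$, some code has error probability
$$
\epsilon\le\frac{3N-1}{2}\sum_{j=1}^N G_{\rho_j}(W,Q_j)\,\|\boldsymbol p_j\|_{\frac1{1+\rho_j}}, \tag{2}
$$
where $\|\boldsymbol p\|_\alpha\triangleq(\sum_ip_i^\alpha)^{1/\alpha}$. As noted in [1], the channel need not be memoryless, and the proof covers continuous outputs.

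## IV. The Source-Channel Exponent with Memory

### A. Main Results

Let $\rho_0\triangleq\infty$ for mixing channels and synchronization channels. For other indecomposable channels let
$$
\rho_0\triangleq\frac{-\log(1-c)}{\ell\log|\mathcal X|}>0 .
$$
Put $\kappa\triangleq\log(|\mathcal X|^\ell|\mathcal S|)$. Let $N_m\triangleq|\mathcal S|$ for finite-state channels and $N_m\triangleq Lm+1$ for synchronization channels.

The first theorem identifies the two Gallager functions and bounds them by finite computations.

**Theorem 1.** *For all $m\ge1$ and $\rho\ge0$,*
$$
\frac{a_m^-(\rho)-\rho\log N_m}{m}\le E_0(\rho)\le E_0^+(\rho)\le\frac{a_m^+(\rho)+\rho\kappa+\log\frac1c}{m}. \tag{3}
$$
*If $\rho<\rho_0$, then $a_m^+(\rho)-a_m^-(\rho)$ is bounded in $m$, and hence $E_0^+(\rho)=E_0(\rho)$.*

*Proof:* See Appendix I. ∎

The bound on $a_m^+-a_m^-$ is explicit. For $\rho<\rho_0$, the two ends of (3) differ by $O(1/m)$ for finite-state channels and by $O((\log m)/m)$ for synchronization channels.

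The next theorem is the main result. We write $E_{\mathrm{sp}}(R^-)$ for the limit from the left.

**Theorem 2.** *For every source and every set of acceptable pairs,*
$$
\inf_{R\ge0}\{e(R)+E_{\mathrm r}(R)\}\le E_{\mathrm J}\le\inf_{R>0}\{e(R)+E_{\mathrm{sp}}(R^-)\}. \tag{4}
$$
*The upper bound holds even for a fixed initial state known to encoder and decoder. If the first infimum can be restricted to $R>R_{\mathrm{cr}}$, and in particular if $e(R)=0$ for some $R>R_{\mathrm{cr}}$, then*
$$
E_{\mathrm J}=\inf_{R\ge0}\{e(R)+E_{\mathrm r}(R)\}. \tag{5}
$$

*Proof:* See Appendix II. ∎

The proof also shows that if $e(R)$ is a limit, then $e(R)+E_{\mathrm{sp}}(R^-)$ bounds the upper limit of $-\frac1n\log\epsilon_n$. For equiprobable messages, $e$ vanishes below the code rate and is infinite above it. This gives the channel reliability function.

**Corollary 1.** *For $R>R_{\mathrm{cr}}$, the least error probability with $\lceil e^{nR}\rceil$ equiprobable messages is $e^{-nE_{\mathrm r}(R)+o(n)}$, for every initial state, whether or not that state is known.*

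The two-class construction of [1] carries over as well. For lossless coding of a finite-alphabet source, suppose that $E_{\mathrm s}(\rho)\triangleq\lim_n\frac1n\log\|P_n\|_{1/(1+\rho)}$ exists and is finite. Let $\bar E_0$ be the concave hull of $E_0$ on $[0,1]$.

**Corollary 2.** *Two classes of messages suffice to achieve the exponent*
$$
\max_{\rho\in[0,1]}\{\bar E_0(\rho)-E_{\mathrm s}(\rho)\}. \tag{6}
$$
*If $e(R)=\sup_{\rho\ge0}\{\rho R-E_{\mathrm s}(\rho)\}$ at the continuity points of $e$, then (6) equals the right-hand side of (5).*

*Proof:* See Appendix II. ∎

The last condition holds for memoryless sources and for irreducible Markov sources [8], [16].

### B. Range of Tightness

Theorem 2 is useful only if $R_{\mathrm{cr}}<C$. This cannot be read off from a fixed block length, since the curvature of $a_n^\pm(\rho)/n$ might vanish in the limit.

**Theorem 3.** *If $0<\rho\le1$ and $\rho<\rho_0$, then $R_{\mathrm{cr}}\le E_0(\rho)/\rho$. Moreover, $E_0(\rho)<\rho C$ for all $\rho>0$, and therefore $R_{\mathrm{cr}}<C$, for*

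1. *every noisy indecomposable channel with $C>0$;*
2. *every deletion channel with deletion probability in $(0,1)$.*

*Proof:* See Appendix III. ∎

Some condition on the noise is needed, because a noiseless channel has $R_{\mathrm{cr}}=C$.

When $\rho_0=\infty$, the definitions of $E_{\mathrm r}$ and $E_{\mathrm{sp}}$ differ only in the range of $\rho$. Gallager's exponent is then tight under the same condition as for memoryless channels. The following example shows that this does not extend to all indecomposable channels.

### C. Example: a three-state channel

In this subsection logarithms are to base 2. The input is a pair of bits and the states are $0,1,2$. The output shows the current state together with both bits in state $0$, the first bit in state $1$, and neither bit in state $2$.

State $0$ is absorbing. States $1$ and $2$ persist with probabilities $2^{-1/4}$ and $1/2$, respectively, and otherwise move to state $0$. The channel is therefore indecomposable.

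Given the state sequence, the channel is deterministic, and the uniform input minimizes $G_\rho$. Summing over the exit time shows that the Gallager functions per channel use for the three initial states tend to $2\rho$, $\min\{2\rho,\frac14+\rho\}$ and $\min\{2\rho,1\}$. Hence
$$
E_0(\rho)=\min\{2\rho,\tfrac14+\rho,1\}.
$$
For $0<R<1$, the maximum of $E_0(\rho)-\rho R$ over all $\rho\ge0$ is attained at $\rho=\frac34$, so $E_{\mathrm r}(R)=1-\frac34R$. For a memoryless channel, a maximizer below $1$ would imply tightness.

Here, however, the receiver sees the initial state. A single uniform random code can thus be analyzed with $\rho=1$ in states $0$ and $1$, and with $\rho=\frac12$ in state $2$. Adding the three ensemble averages gives a code with exponent at least
$$
\min\{\tfrac54-R,\ 1-\tfrac12R\}>E_{\mathrm r}(R),\qquad 0<R<1 .
$$

## V. Conclusions

We have shown that Csiszár's formula holds above the critical rate for arbitrary sources, lossless or lossy, over indecomposable finite-state channels and synchronization channels. In particular, Gallager's finite-state exponent is the reliability function near capacity for every noisy indecomposable channel of positive capacity. Like the capacity of these channels, the exponent is a limit, and (3) evaluates it to any accuracy. We have not determined the exponent below the critical rate, which is open even without memory.

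## Appendix I: Proof of Theorem 1

Put $\alpha=1/(1+\rho)$. We write $G(W)$ when $\rho$ and $Q$ are fixed, and we allow kernels of total mass below one. We use the following standard facts.

**(G1)** If $W\le\lambda W'$, then $G(W)\le\lambda G(W')$.

**(G2)** Processing the output cannot decrease $G$. This holds because $z\mapsto(\sum_xQ(x)z_x^\alpha)^{1/\alpha}$ is concave and homogeneous.

**(G3)** If $\pi_j>0$ and $\sum_j\pi_j\le1$, then $G(\sum_jW_j)\le\sum_j\pi_j^{-\rho}G(W_j)$. This follows from the subadditivity of $z^\alpha$ and Hölder's inequality. In particular, appending an $N$-valued variable to the output divides $G$ by at most $N^\rho$.

**(G4)** For channels $W$ and $\tilde W$, two applications of Jensen's inequality give
$$
-\log G(W)\le D(\tilde W\|W|Q)+\rho I(Q,\tilde W).
$$

**(G5)** For a channel with $N$ inputs, $-\log G_\rho$ is concave and non-decreasing in $\rho$, vanishes at $0$, and has slope at most $\log N$ [4, Th. 5.6.3].

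**(G6)** Let $U$ have a finite input alphabet, and write $E_U(\rho)\triangleq\max_Q\{-\log G_\rho(U,Q)\}$. For $\rho>0$ there are a channel $\tilde U_\rho$ and an output law $q_\rho$ such that, for every input $x$,
$$
D\big(\tilde U_\rho(\cdot|x)\,\|\,U(\cdot|x)\big)+\rho D\big(\tilde U_\rho(\cdot|x)\,\|\,q_\rho\big)\le E_U(\rho). \tag{7}
$$
To see this, take $q_\rho\propto(\sum_xQ(x)U(\cdot|x)^\alpha)^{1/\alpha}$ for the optimal $Q$, and take $\tilde U_\rho(\cdot|x)\propto U(\cdot|x)^\alpha q_\rho^{1-\alpha}$. The left side of (7) is then $-(1+\rho)\log\int U(y|x)^\alpha q_\rho(y)^{1-\alpha}dy$, and (7) is the optimality condition [4, Th. 5.6.5].

We also use the splitting construction for Markov chains [14]. A *guard* is a run of $\ell$ channel uses, with input $u$. By (1), the law of the state path in a guard is $c$ times its law conditioned on ending in $\sigma(u)$, plus $1-c$ times another law.

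The guard can therefore be generated by first tossing a coin with success probability $c$, independent of the inputs and of the past. On success, it ends in state $\sigma(u)$. Given the state path, the outputs are drawn as before.

**Lemma 1.** *Fix $m$, and let $J=\lfloor n/(m+\ell)\rfloor$. There is a channel $U$ with input alphabet $\mathcal X^{m+\ell}$, independent of $n$, such that*
$$
E_U(\rho)\le a_m^+(\rho)+\rho\kappa\quad\text{for all }\rho\ge0, \tag{8}
$$
*and $W_n^s\ge c^JW'$ for every $s$. Here $W'$ is a channel obtained by processing the output of $U^J$ together with the last $n-J(m+\ell)$ input letters.*

*Proof:* For a synchronization channel, let $U$ consist of $m$ channel uses. This amounts to revealing block boundaries, as in [12], [13].

For a finite-state channel, divide each block into a guard with input $u$, followed by $m$ payload letters. The channel $U$ runs the payload from state $\sigma(u)$. It outputs $u$, the payload outputs and the final state.

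All $J$ guard coins succeed with probability $c^J$. Let $W'$ be the channel conditioned on this event. Under $W'$, the law of the outputs of a guard depends only on its input and on the final state of the previous block (or on $s$, for the first block). These are known to the receiver of $U^J$, which can thus simulate the guard outputs. It can likewise simulate the outputs due to the last $n-J(m+\ell)$ letters.

Finally, by (G3) applied to the final state,
$$
G_\rho(U,Q)\ge\sum_uQ(u)^{1+\rho}|\mathcal S|^{-\rho}e^{-a_m^+(\rho)}\ge e^{-a_m^+(\rho)-\rho\kappa}. \qquad ∎
$$

The next lemma says that, for $\rho<\rho_0$, the initial state changes $G$ only by a constant factor.

**Lemma 2.** *For $\rho<\rho_0$ there is a finite $K(\rho)$ such that $G_\rho(W_n^s,Q)\le K(\rho)G_\rho(W_n^{s'},Q)$ for all $n$, $Q$, $s$ and $s'$.*

*Proof:* Only finite-state channels need proof. For $j\ell\le n$, let $T_j^s$ be $W_n^s$ with its first $j\ell$ outputs removed. The removed outputs can be simulated from the first $j\ell$ inputs and the state at time $j\ell$. Hence (G2) and (G3) give
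$$
G(W_n^s)\le G(T_j^s)\le(|\mathcal X|^{j\ell}|\mathcal S|)^\rho\,G(W_n^s). \tag{9}
$$

Suppose first that the channel is mixing. Then $T_1^s\le T_1^{s'}/c'$, where $c'$ is the least positive $\ell$-step transition probability. By (G1) and (9), we may take $K(\rho)=e^{\rho\kappa}/c'$. This value also works for $n<\ell$, by (G5).

In general, divide time into $N=\lfloor n/\ell\rfloor$ consecutive guards with inputs $u_1,\dots,u_N$, and a remainder. Conditioning on the first successful coin gives
$$
W_n^s=\sum_{j=1}^Nc(1-c)^{j-1}W^{(j)}+(1-c)^NW^{(N+1)},
$$
where each $W^{(j)}$ is a channel.

Let $F_j$ be the channel whose outputs are those after time $j\ell$, when the state at that time is $\sigma(u_j)$. For $j\le N$, removing the first $j\ell$ outputs of $W^{(j)}$ yields $F_j$. Also, $T_j^{s'}\ge cF_j$ by (1). Therefore
$$
G(W^{(j)})\le G(F_j)\le\frac1c\,G(T_j^{s'})\le\frac1c\,(|\mathcal X|^{j\ell}|\mathcal S|)^\rho\,G(W_n^{s'}).
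$$
By (G5), the last term satisfies
$$
G(W^{(N+1)})\le1\le|\mathcal X|^{\rho\ell(N+1)}G(W_n^{s'}).
$$
Applying (G3) with $\pi_j=1/(j(j+1))$ proves the lemma with
$$
K(\rho)=|\mathcal S|^\rho\sum_{j\ge1}\big(j(j+1)\big)^\rho(1-c)^{j-1}|\mathcal X|^{\rho\ell j}.
$$
This series converges for $\rho<\rho_0$. ∎

We now prove (3) for $\rho>0$, the case $\rho=0$ being trivial. Applying (G4) with $\tilde W=\tilde U_\rho^J$ and using (7), we get $-\log G(U^J)\le JE_U(\rho)$ for every input distribution. Lemma 1 and (G1)–(G3) then give
$$
a_n^+(\rho)\le J\Big(E_U(\rho)+\log\frac1c\Big)+\rho(m+\ell)\log|\mathcal X| .
$$
Together with (8), this proves the upper bound in (3).

For the lower bound, use $J=\lfloor n/m\rfloor$ independent blocks, each distributed according to the optimizer of $a_m^-(\rho)$. Append to the output the final state of each block, or, for a synchronization channel, the output length of each block. This divides $G$ by at most $N_m^{\rho J}$. Now discard the outputs of the leftover inputs.

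The resulting $G$ is a sum, over the appended variables, of products of $J$ factors. By (G2), summing the last factor over its appended variable gives at most $e^{-a_m^-(\rho)}$. Repeating this for each block yields
$$
G(W_n^s)\le N_m^{\rho J}e^{-Ja_m^-(\rho)}
$$
for every $s$, which proves the lower bound.

Finally, Lemma 2 gives $a_m^+(\rho)-a_m^-(\rho)\le\log K(\rho)$ for $\rho<\rho_0$. Letting $m\to\infty$ in (3) completes the proof. ∎

## Appendix II: Proofs of Theorem 2 and Corollary 2

The converse rests on a lemma that turns a source-channel code for a memoryless channel into a source code. It combines Haroutunian's change of measure [6] with random sampling of decoder outputs. Related converses based on list decoding appear in [15].

**Lemma 3.** *Let $U$ have a finite input alphabet. Let $r\ge0$ be such that $A\triangleq\sup_{\rho\ge0}\{E_U(\rho)-\rho r\}$ is finite. Fix $\zeta>0$ and an integer $K$. The following holds for all large $J$, uniformly over sources.*

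*Suppose a code uses $U^J$ and a noiseless message with at most $K$ values, and has error probability $\epsilon$. Then some list with fewer than $e^{J(r+4\zeta)}$ entries has miss probability at most*
$$
4\epsilon\,e^{J(A+2\zeta)}+\exp(-e^{J\zeta}/4).
$$

*Proof:* Fix an input distribution $Q$ of $U$. For $\rho>0$ put $f_\rho=D(\tilde U_\rho\|U|Q)$ and $h_\rho=D(\tilde U_\rho\|q_\rho|Q)$. By (7),
$$
f_\rho+\rho h_\rho\le A+\rho r. \tag{10}
$$

We claim that the convex hull of the points $(f_\rho,h_\rho)$ meets the open quadrant $\{f<A+\zeta,\ h<r+\zeta\}$. Otherwise, separation gives $\lambda\in[0,1]$ with
$$
\lambda f_\rho+(1-\lambda)h_\rho\ge\lambda A+(1-\lambda)r+\zeta\quad\text{for all }\rho>0 .
$$
This contradicts (10): take $\rho=(1-\lambda)/\lambda$ if $0<\lambda<1$, let $\rho\to0$ if $\lambda=1$, and let $\rho\to\infty$ if $\lambda=0$.

By joint convexity of divergence, some finite mixture $(\tilde U,q)$ of the pairs $(\tilde U_\rho,q_\rho)$ therefore satisfies
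$$
D(\tilde U\|U|Q)<A+\zeta,\qquad D(\tilde U\|q|Q)<r+\zeta. \tag{11}
$$
By (7), both divergences are finite for every input letter, so (11) holds on a neighborhood of $Q$. By compactness, a finite family of pairs $(\tilde U,q)$ serves every $Q$.

Let $v$ have codeword $\boldsymbol x$, and choose from this family a pair that serves the type of $\boldsymbol x$. Under $\tilde U^J(\cdot|\boldsymbol x)$, the variables $\log(\tilde U^J/U^J)$ and $\log(\tilde U^J/q^J)$ are sums of independent integrable terms, drawn from finitely many laws. For large $J$, uniformly in $\boldsymbol x$, the first is thus at most $J(A+2\zeta)$ with probability at least $3/4$. Likewise, the second is at most $J(r+2\zeta)$ with probability at least $3/4$.

Let $\mathcal F_v$ be the set of outputs that cause an error when $v$ is sent. Call $v$ *bad* if $\tilde U^J(\mathcal F_v|\boldsymbol x)\ge1/2$. A change of measure gives
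$$
U^J(\mathcal F_v|\boldsymbol x)\ge\tfrac14e^{-J(A+2\zeta)}\ \text{ if $v$ is bad},\qquad
q^J(\mathcal F_v^{\,c})\ge\tfrac14e^{-J(r+2\zeta)}\ \text{ otherwise}.
$$
The first inequality shows that $V$ is bad with probability at most $4\epsilon e^{J(A+2\zeta)}$.

For each $q$ in the family, draw $\lceil e^{J(r+3\zeta)}\rceil$ independent outputs from $q^J$. Apply the decoder to each of them with every value of the noiseless message, and list the results. For large $J$, the list has fewer than $e^{J(r+4\zeta)}$ entries.

By the second inequality, the list misses any given $v$ that is not bad with probability at most $\exp(-e^{J\zeta}/4)$. Averaging over $V$ and fixing a realization of the list proves the lemma. ∎

### Upper bound in (4)

Let $0\le R'<R''<R$, with $E_{\mathrm{sp}}(R')$ finite. Fix $m$, take $U$ from Lemma 1, and put $r=(m+\ell)R''$. Let $A_m$ be the corresponding value of $A$. We first show that
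$$
\limsup_{m\to\infty}\frac{A_m}{m}\le E_{\mathrm{sp}}(R'). \tag{12}
$$

Put $\varphi_m=a_m^+/m$. By (8),
$$
\frac{A_m}m\le\sup_{\rho\ge0}\Big\{\varphi_m(\rho)-\rho\Big(R''-\frac\kappa m\Big)\Big\}.
$$
By (G5), the functions $\varphi_m$ share the Lipschitz constant $\log|\mathcal X|$, and $\varphi_m(\rho)/\rho$ is non-increasing. The pointwise bound $\limsup_m\varphi_m(\rho)\le E_{\mathrm{sp}}(R')+\rho R'$ therefore holds uniformly on bounded intervals.

Choose $\bar\rho>0$ with $E_{\mathrm{sp}}(R')/\bar\rho<R''-R'$. For large $m$ we have $\varphi_m(\bar\rho)/\bar\rho<R''-\kappa/m$, so every term with $\rho>\bar\rho$ is negative. The remaining terms are at most $E_{\mathrm{sp}}(R')+o(1)$. This proves (12).

Now take a code with error probability $\epsilon$ from some initial state. By Lemma 1, it yields a code for $U^J$ with a noiseless message of at most $|\mathcal X|^{m+\ell}$ values and error probability at most $c^{-J}\epsilon$. The randomness used by the new decoder can be fixed without increasing this probability.

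Take $m$ large, and take $\zeta$ so small that $r+4\zeta\le(m+\ell)R$. Lemma 3 gives, for all large $n$,
$$
\delta_n(R)\le4\epsilon\,c^{-J}e^{J(A_m+2\zeta)}+\exp(-e^{J\zeta}/4).
$$
The last term decays faster than any exponential in $n$. Hence
$$
E_{\mathrm J}\le e(R)+\frac{A_m+2\zeta+\log(1/c)}{m+\ell}.
$$
Letting $\zeta\to0$, then $m\to\infty$, and then $R'\uparrow R$ proves the upper bound.

### Lower bound in (4)

Fix $\eta>0$ and put $R_j=j\eta$ for $0\le j\le N$, where $R_N\ge\log|\mathcal X|$. Then $E_{\mathrm r}(R_N)=0$. For each $j$, choose a list with fewer than $e^{nR_j}$ entries and miss probability at most $\delta_j'\triangleq\delta_n(R_j)+e^{-n^2}$.

Describe $V$ by the first list that has an acceptable entry and by the position of the first such entry. The descriptions that use list $j$ form class $j$. This class has fewer than $e^{nR_j}$ members and probability at most $\delta'_{j-1}$. By Hölder's inequality,
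$$
\|\boldsymbol p_j\|_{\frac1{1+\rho}}\le e^{n\rho R_j}\delta'_{j-1}.
$$
One further class holds a single message, used when all the lists miss. It has probability at most $\delta'_N$, and we assign it $\rho=0$.

Apply (2) to the averaged channel $\bar W=|\mathcal S|^{-1}\sum_sW_n^s$. For $1\le j\le N$, let $\rho_j$ attain $E_{\mathrm r}(R_j)$ and let $Q_j$ attain $a_n^-(\rho_j)$. By (G3),
$$
G_{\rho_j}(\bar W,Q_j)\le|\mathcal S|e^{-a_n^-(\rho_j)}.
$$
The error probability from any initial state is at most $|\mathcal S|$ times that under $\bar W$. Therefore
$$
E_{\mathrm J}\ge\min\Big\{e(R_N),\ \min_{1\le j\le N}\{e(R_{j-1})+E_{\mathrm r}(R_j)\}\Big\}.
$$
Since $E_{\mathrm r}(R_j)\ge E_{\mathrm r}(R_{j-1})-\eta$, letting $\eta\to0$ proves the lower bound.

For $R>R_{\mathrm{cr}}$, continuity of $E_{\mathrm r}$ gives $E_{\mathrm{sp}}(R^-)=E_{\mathrm r}(R)$, and (5) follows. If $e(R)=0$ at such a rate, then smaller rates do not lower the infimum, because $E_{\mathrm r}$ is non-increasing. ∎

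### Proof of Corollary 2

We adapt the construction of [1, Th. 2]. Let $\rho^\star$ attain (6). If $\bar E_0(\rho^\star)=E_0(\rho^\star)$, one class suffices.

Otherwise, $(\rho^\star,\bar E_0(\rho^\star))$ lies on a chord of $E_0$ with endpoints $\rho_1<\rho^\star<\rho_2$ and slope $R\ge0$. Let class 2 contain the $M=\lceil e^{nR}\rceil$ most probable messages, and let class 1 contain the rest. Put $Z=\|P_n\|_{1/(1+\rho^\star)}$. Then
$$
\|\boldsymbol p_i\|_{\frac1{1+\rho_i}}\le M^{\rho_i-\rho^\star}Z,\qquad i=1,2 .
$$
For $i=2$ this is Hölder's inequality. For $i=1$ it follows because every message in class 1 has probability at most $ZM^{-(1+\rho^\star)}$.

Applying (2) as above, class $i$ has exponent at least
$$
E_0(\rho_i)-(\rho_i-\rho^\star)R-E_{\mathrm s}(\rho^\star)=\bar E_0(\rho^\star)-E_{\mathrm s}(\rho^\star).
$$

For the last claim, replace $E_0$ by $\bar E_0$ in the definition of $E_{\mathrm r}$, which leaves $E_{\mathrm r}$ unchanged. As in [7], the minimax theorem lets us exchange the infimum over $R$ with the maximum over $\rho$. Since $E_{\mathrm s}$ is convex, continuous and non-decreasing, $\sup_{R\ge0}\{\rho R-e(R)\}=E_{\mathrm s}(\rho)$. This gives (6). ∎

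## Appendix III: Proof of Theorem 3

Let $0<\rho\le1$ with $\rho<\rho_0$. By (G5), $E_0^+(\rho')/\rho'$ is non-increasing in $\rho'$. If $R\ge E_0(\rho)/\rho$, the values $\rho'>\rho$ therefore contribute nothing positive to $E_{\mathrm{sp}}(R)$ or to $E_{\mathrm r}(R)$. Since $E_0^+=E_0$ on $[0,\rho]$, the two exponents agree at $R$. This proves the first claim.

For the second claim we use (G4). We construct a channel $\tilde W$ that loses information at first order in a small parameter $\eta$, while its divergence from the true channel is of smaller order.

### Noisy indecomposable channels

Since $C>0$, the coding theorem [4, Th. 5.9.2] provides a length $b$, words $z_1,\dots,z_{10|\mathcal S|}\in\mathcal X^b$ and disjoint output sets $\mathcal D_i$ such that $W_b^s(\mathcal D_i|z_i)\ge0.9$ for all $i$ and $s$.

For any word $z\in\mathcal X^b$ we have $\sum_i\sum_sW_b^s(\mathcal D_i|z)\le|\mathcal S|$. Hence there is an index $i(z)$ with
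$$
W_b^s(\mathcal D_{i(z)}|z)\le0.1\quad\text{for all }s .
$$

Let $n=J(b+\ell)$. Divide time into $J$ periods, each made of a payload of length $b$ followed by a guard. Let $B_1,\dots,B_J$ be independent Bernoulli variables with parameter $\eta\le0.1$, independent of the input $X\sim Q$.

Form $X'$ from $X$ by replacing the $j$th payload $z$ with $z_{i(z)}$ whenever $B_j=1$. Let $Y$ be the output of $W_n^s$ on input $X'$, and let $\tilde W$ be the channel from $X$ to $Y$.

*Loss of information.* Let $H_j$ indicate that the output of the $j$th payload lies in $\mathcal D_{i(z)}$, where $z$ is the $j$th payload of $X$. Given $X$, the event $H_j=1$ has probability at least $0.9$ if $B_j=1$, and at most $0.1$ if $B_j=0$. Pinsker's inequality gives
$$
I(B_j;H_j|X)\ge2\eta\big(0.8(1-\eta)\big)^2\ge\eta .
$$
The $B_j$ are independent given $X$, so $I(B^J;Y|X)\ge J\eta$. Uniformly in $Q$ and $s$, it follows that
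$$
I(X;Y)=I(X';Y)-I(B^J;Y|X)\le nC+o(n)-J\eta. \tag{13}
$$

*Divergence.* Fix the input and condition on the guard coins, whose law is the same under both channels. The successful coins cut time into cycles. Since guard inputs are never replaced, the starting state of each cycle does not depend on $B^J$. Under both channels, the outputs of different cycles are therefore conditionally independent.

Consider a cycle of $\tau$ periods, and put $\nu=\tau(b+\ell)$. Let $\mu_0$ be its output law without replacements. With replacements, the law is $(1-\pi)\mu_0+\pi\mu_1$ for some law $\mu_1$ and some $\pi\le\tau\eta$.

Both $\mu_0$ and $\mu_1$ are mixtures of $\nu$-fold products of the laws $w_{x,s,s'}$. Let $\Lambda-1$ be the largest $\chi^2$-divergence between two of the latter. Joint convexity gives $\chi^2(\mu_1\|\mu_0)\le\Lambda^\nu$ and $D(\mu_1\|\mu_0)\le\nu\log\Lambda$. The cycle thus contributes divergence at most
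$$
g(\tau,\eta)\triangleq\min\{\tau^2\eta^2\Lambda^\nu,\ \tau\eta\,\nu\log\Lambda\}.
$$

A cycle of $\tau$ periods requires $\tau-1$ consecutive failed coins. The expected number of such cycles is therefore at most $J(1-c)^{\tau-1}$. By convexity of divergence,
$$
D(\tilde W\|W_n^s|Q)\le J\eta\,\theta(\eta),\qquad
\theta(\eta)\triangleq\sum_{\tau\ge1}(1-c)^{\tau-1}\frac{g(\tau,\eta)}{\eta}. \tag{14}
$$
Each term of this series tends to zero with $\eta$, and the second expression in $g$ supplies a summable majorant. Hence $\theta(\eta)\to0$ as $\eta\to0$.

Substituting (13) and (14) into (G4) and letting $J\to\infty$, we obtain
$$
E_0(\rho)\le\rho C-\frac{\eta\,(\rho-\theta(\eta))}{b+\ell}.
$$
For small $\eta$, the right-hand side is less than $\rho C$.

### Deletion channels

Let the deletion probability be $d\in(0,1)$. Then $C>0$ [18]. Let $\tilde W$ first delete each letter with probability $\eta$, producing $X'$, and then pass $X'$ through the channel. This is a deletion channel with parameter $d+\eta(1-d)$, so data processing gives $D(\tilde W\|W_n|Q)\le nO(\eta^2)$.

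The string $X'$ has mean length $(1-\eta)n$, and revealing its length adds at most $\log(n+1)$ to the mutual information. Hence, as also observed in [17],
$$
I(X;Y)\le I(X';Y)\le(1-\eta)nC+o(n).
$$
By (G4), $E_0(\rho)\le\rho(1-\eta)C+O(\eta^2)$, which is less than $\rho C$ for small $\eta$. ∎
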